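\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pl}{(-\Delta_p)^s}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[The fractional $p$-Laplacian in a half-space]{Monotonicity and nonexistence in a half-space for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nontrivial nonnegative weak solutions of $\pl u=f(u)$ in a half-space, with zero exterior values and bounded on strips, are strictly increasing in the normal direction. For $f(u)=u^q$ we deduce that there are no such solutions, in a range of exponents $q>p-1$ that goes beyond the Sobolev exponent of dimension $n-1$ and is unbounded if $n\le 1+9s$. Both results hold when $s>\frac12-\frac1p$, hence for all $p\le2$ and for all $s\ge\frac12$.
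\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we prove a monotonicity theorem and a Liouville theorem for nonnegative solutions of
\begin{equation}\label{eq.main}
\left\{\begin{array}{rcll}
\pl u&=&f(u)&\text{ in }\R^n_+:=\{x_n>0\}\\
u&=&0&\text{ in }\R^n\setminus\R^n_+,
\end{array}\right.
\end{equation}
where $n\ge2$, $0<s<1<p<\infty$ and $\pl$ is the fractional $p$-Laplacian,
\[
\pl u(x):=2\,\mathrm{p.v.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .
\]

Problems of this kind appear when a sequence of solutions of a superlinear Dirichlet problem is blown up near the boundary. Nonexistence in the half-space for $f(u)=u^q$ is therefore one of the two Liouville theorems needed in the method of a priori bounds of Gidas and Spruck \cite{GS}.

For the Laplacian, Dancer \cite{Da} and Berestycki, Caffarelli and Nirenberg \cite{BCN} showed that bounded positive solutions increase with $x_n$ if $f$ is Lipschitz and $f(0)\ge0$. Monotonicity lowers the dimension of the problem by one and implies stability. In this way Farina \cite{Fa} obtained nonexistence up to the Joseph--Lundgren exponent of dimension $n-1$. All $q>1$ were later reached in \cite{CLZ,DSS}, by a convexity argument tied to the Laplacian. For the $p$-Laplacian, the subcritical Liouville theorem is due to Zou \cite{Zo}, and monotonicity and its consequences to Farina, Montoro, Riey and Sciunzi \cite{FMS,FMRS}. The fractional Laplacian was treated in \cite{FW,QX,BDGQ}, with the help of its Green function.

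Much less is known when the operator is both nonlocal and nonlinear. Moving planes and sliding were adapted to $\pl$ in \cite{CL,CW,WC} for $C^{1,1}_{\rm loc}$ functions, a regularity that is not available for weak solutions. Symmetry results in bounded domains are recent. Ye and Zhang \cite{YZ} cover $s<\frac12$ and $\frac1{1-s}<p<2$, and the work of Biswas, Roy and Sen described there covers $C^1$ solutions for $p>2$. As for \eqref{eq.main} with $f(u)=u^q$, the best result we know is that of Biswas and Quaas \cite{BQ}. They exclude positive \emph{supersolutions} for $q$ below a threshold which, if $sp<n$, is at most the Serrin exponent $\frac{n(p-1)}{n-sp}$. They also show that supersolutions exist above that threshold.

To our knowledge, then, for $p\ne2$ there is no counterpart of the theorem of \cite{Da,BCN}, and the Liouville theorem for \eqref{eq.main} is not known even in the whole subcritical range. We prove both, assuming
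\begin{equation}\label{eq.range}
s>\frac12-\frac1p .
\end{equation}
The function $f\colon[0,\infty)\to\R$ will satisfy, for every $M>0$ and some $N_M$,
\begin{equation}\label{eq.f}
f(0)\ge0,\qquad |f(a)-f(b)|\le N_M|a^{p-1}-b^{p-1}|\quad\text{for }a,b\in[0,M].
\end{equation}
This allows $f(t)=t^q$ for any $q\ge p-1$ and, if $p\le2$, any locally Lipschitz $f$ with $f(0)\ge0$. We say that $u$ is \emph{bounded on strips} if it is bounded in $\{0<x_n<R\}$ for each $R$.

\begin{thm}\label{thm.mono}
Assume \eqref{eq.range} and \eqref{eq.f}. Let $u\not\equiv0$ be a nonnegative weak solution of \eqref{eq.main} which is bounded on strips. Then $u$ is strictly increasing with respect to $x_n$ in $\R^n_+$.
\end{thm}

\begin{thm}\label{thm.liou}
Assume \eqref{eq.range} and let $f(t)=t^q$, where $q>p-1$ and
\begin{equation}\label{eq.q}
n-1<\frac{sp}{p-1}\left(p+1+\frac{p(p-1)}{q-p+1}+2\sqrt{\frac{q}{q-p+1}}\right).
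\end{equation}
Then $u\equiv0$ is the only nonnegative weak solution of \eqref{eq.main} which is bounded on strips. In particular, this is so whenever $(q+1)(n-1-sp)\le(n-1)p$, and it is so for all $q>p-1$ if $n-1\le\frac{sp(p+3)}{p-1}$.
\end{thm}

\begin{rem}
Condition \eqref{eq.q} contains all subcritical exponents $q>p-1$ and the critical one. Since $p(p+3)\ge9(p-1)$, it is no restriction if $n\le1+9s$. For $s=1$ and $p=2$ it is Farina's condition. We do not know whether it can be removed.

Condition \eqref{eq.range} is automatic if $p\le2$ or $s\ge\frac12$. It is also the range in which Ortega \cite{Or} has established the Pohozaev identity for $\pl$. We use it only in Section \ref{sec.deg}. The case $p>2$, $s\le\frac12-\frac1p$ is not settled here.
\end{rem}

Our starting point is the barrier technique of Fern\'andez Bonder, Salort and Vivas \cite{FBSV}, which for powers goes back to Iannizzotto, Mosconi and Squassina \cite{IMS}. There, a function is modified far from the region under study, and this adds to its equation a source term with a strict sign. Together with the profile $(x_n)_+^s$, this device yields a weak Harnack inequality and the decay of solutions at the boundary. In problem \eqref{eq.main} such a source is always at hand, because $u$ vanishes in the lower half-space and its reflections and translates do not. We exploit it in three steps:
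\begin{enumerate}
\item Barriers control $u$ near each vertical line by a single number, up to the boundary and uniformly in the line.

\item When $u$ is compared with a reflection, the source dominates the term coming from $f$, provided $sp>p-2$. For $sp\le p-2$ this comparison breaks down near the plane of reflection. We then subtract the equations at the two ends of each vertical segment of a superlevel set. The interactions between segments cancel in pairs and only the source remains.

\item The same source shows that a monotone solution minimizes the energy among smaller competitors, which gives integral estimates and Theorem \ref{thm.liou}.
\end{enumerate}

Several other ideas are borrowed. That the source is proportional to the distance to the plane was noticed for smooth functions in \cite{CL}. The sign of the interaction of two segments is the basis of continuous Steiner symmetrization \cite{Br,CHVY}, and pairs of segments are also central in the recent work on the Lane--Emden conjecture \cite{OA,MW}. The minimality of monotone solutions comes from \cite{AAC}, and the choice of test functions from \cite{Fa,DFSV}. Unlike the last two papers we use finite perturbations instead of the second variation, and this is what allows $p<2$.

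Section \ref{sec.prel} fixes the notation and lists the results we quote. Section \ref{sec.har} contains the barrier estimates. Monotonicity is obtained in Section \ref{sec.refl} for $sp>p-2$ and in Section \ref{sec.deg} in the remaining range. Section \ref{sec.int} deals with monotone solutions, and the two theorems are deduced in Section \ref{sec.proof}. Elementary inequalities and some general facts about the operator are left to the appendices.

\section{Preliminaries}\label{sec.prel}

\subsection{Notation and notion of solution}
We write $x=(x',x_n)$, $L=\pl$,
\[
J(t)=|t|^{p-2}t,\qquad K=K(x,y)=|x-y|^{-n-sp},\qquad \delta u=u(x)-u(y),
\]
and we omit $dx\,dy$ in double integrals. The tail of $u$ at $z$ is
\[
T(u;z):=\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y-z|)^{n+sp}}\,dy .
\]
For $\Omega$ open, $\W(\Omega)$ is the set of measurable $u\colon\R^n\to\R$ with $u\in W^{s,p}_{\rm loc}(\Omega)$ and $T(u;0)<\infty$. A \emph{test function} in $\Omega$ is a bounded $\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$. Equations and inequalities for $u\in\W(\Omega)$ are understood through the pairing $\langle Lu,\varphi\rangle=\iint J(\delta u)\,\delta\varphi\,K$. By symmetry,
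\begin{equation}\label{eq.diff}
\langle Lu-Lv,\varphi\rangle=2\iint_{\{\varphi(x)>\varphi(y)\}}\big(J(\delta u)-J(\delta v)\big)\,\delta\varphi\,K .
\end{equation}

\begin{defi}
A nonnegative weak solution of \eqref{eq.main} is a nonnegative function $u\in\W(\R^n_+)\cap C(\R^n)$ which vanishes in $\{x_n\le0\}$ and satisfies $\langle Lu,\varphi\rangle=\int f(u)\varphi\,dx$ for all test functions $\varphi$ in $\R^n_+$.
\end{defi}

\subsection{Known results}
We quote three results. The first one, a consequence of Fubini's theorem, is the modification device mentioned above; see \cite[Lemma 2.8]{IMS} and \cite[Lemma C.5]{FBSV}.

\begin{lem}\label{lem.far}
Let $\Omega$ be bounded and $u\in\W(\Omega)$. If $v=u$ in a neighborhood of $\overline\Omega$ and $T(v;0)<\infty$, then, weakly in $\Omega$,
\[
Lv(x)=Lu(x)+2\int_{\R^n}\big(J(u(x)-v(y))-J(u(x)-u(y))\big)K\,dy .
\]
\end{lem}

The second one is the boundary estimate that comes from the profile $(x_n)_+^s$; see \cite[Theorems 1.1 and 4.4]{IMS}, and \cite[Theorem 4.9]{FBSV} for Orlicz growth. Positivity is the usual strong minimum principle.

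\begin{thm}\label{thm.tor}
Let $\Omega$ be a bounded $C^{1,1}$ domain and let $\psi_\Omega\in W^{s,p}(\R^n)$ solve $L\psi_\Omega=1$ in $\Omega$, $\psi_\Omega=0$ in $\Omega^c$. Then $\psi_\Omega$ is continuous in $\R^n$, and $0<\psi_\Omega\le C\operatorname{dist}(\cdot,\Omega^c)^s$ in $\Omega$.
\end{thm}

The third one is \cite[Theorem 1.4]{BLS} for $p\ge2$ and \cite[Theorem 1.2]{GL} for $p<2$.

\begin{thm}\label{thm.hol}
Let $0<\alpha<\min\{1,\frac{sp}{p-1}\}$. If $u\in\W(B_{2r})$ and
\[
\|u\|_{L^\infty(B_{2r})}+\|Lu\|_{L^\infty(B_{2r})}+T(u;0)\le N,
\]
then $[u]_{C^\alpha(B_{r/2})}\le C(n,s,p,\alpha,r,N)$.
\end{thm}

\section{Weak Harnack and boundary behavior}\label{sec.har}

We begin with a version of \cite[Theorem 3.2]{FBSV} that keeps the whole tail.

\begin{lem}\label{lem.wh}
Let $N,N_0\ge0$, and let $u\in\W(B_{8r}(z))\cap C(\R^n)$ be nonnegative, with $Lu+Nu^{p-1}\ge N_0$ in $B_{8r}(z)$. Then
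\[
u(z)^{p-1}\ge c\,\big(N_0+T(u;z)\big),\qquad c=c(n,s,p,r,N)>0 .
\]
\end{lem}

\begin{proof}
For $x_0\in B_{6r}(z)$ set $\Theta(x_0)=\int_{B_{2r}(x_0)^c}u(y)^{p-1}K(x_0,y)\,dy$, and for $\kappa\ge0$ let $b=\kappa\psi_{B_r(x_0)}+u\chi_{B_{2r}(x_0)^c}$. By Lemma \ref{lem.far} and \eqref{A1},
\[
Lb+Nb^{p-1}\le C\kappa^{p-1}-c\,\Theta(x_0)\quad\text{in }B_r(x_0).
\]
We choose $\kappa$ so that the right hand side equals $N_0$. Since $b\le u$ outside $B_r(x_0)$, Proposition \ref{prop.comp} gives $b\le u$, and so
\begin{equation}\label{eq.wh}
u(x_0)^{p-1}\ge c\,\big(N_0+\Theta(x_0)\big).
\end{equation}
If $x_0\in B_r(z+5re_1)$, the balls $B_{2r}(x_0)$ and $B_{2r}(z)$ are disjoint, so \eqref{eq.wh} gives $u(x_0)^{p-1}\ge c\int_{B_{2r}(z)}u^{p-1}$. Integrating over these $x_0$ we get $\Theta(z)\ge c\int_{B_{2r}(z)}u^{p-1}$, hence $\Theta(z)\ge c\,T(u;z)$. Now use \eqref{eq.wh} with $x_0=z$.
\end{proof}

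From here to the end of Section \ref{sec.deg}, $f$ satisfies \eqref{eq.f} and $u\not\equiv0$ is a nonnegative weak solution of \eqref{eq.main}, bounded on strips. Since $u$ may tend to zero as $|x'|\to\infty$, we measure it against the positive function
\[
m(x'):=\big(f(0)+T(u;(x',0))\big)^{\frac1{p-1}} .
\]
Note that $m(y')\le C_R\,m(x')$ if $|x'-y'|\le R$. Constants may now depend on $u$, on $f$ and on the width of the strip under consideration, but \emph{never on $x'$}.

\begin{prop}\label{prop.est}
Let $R\ge2$. Let $\alpha=s$ or, if $sp\le p-2$, let $\alpha$ be any number in $(0,\frac{sp}{p-2})$. Then $m$ is bounded and
\begin{align}
u(x)&\ge c\,m(x')&&\text{if }\tfrac1R\le x_n\le R,\label{eq.low}\\
u(x)&\le C\,m(x')\,x_n^s&&\text{if }0\le x_n\le R,\label{eq.up}\\
|u(x)-u(y)|&\le C\,m(x')\,|x-y|^\alpha&&\text{if }\tfrac1R\le x_n\le R,\ |x-y|\le R.\label{eq.hol}
\end{align}
\end{prop}

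\begin{proof}
By \eqref{eq.f} there is $N$ such that $|f(u)-f(0)|\le Nu^{p-1}$ in $\{x_n\le2R\}$. Lemma \ref{lem.wh} with $N_0=f(0)$ gives \eqref{eq.low}, and therefore $m$ is bounded. For the other two estimates we may take $x'=0$, and we write $m=m(0)$.

\step{1} We show that $u\le Cm$ in $B_R$. Let $d(x)=2R-|x|$ and let $x_0$ be a maximum point of $d^nu^{p-1}$ in $\overline B_{2R}$. For a small $\theta$, put $r=\theta d(x_0)\le1$ and
\[
M=\max_{\overline B_{2r}(x_0)}u\le(1-2\theta)^{-\frac n{p-1}}u(x_0).
\]
With $\psi=\psi_{B_1}$ and $0<\kappa\le(2\|\psi\|_\infty)^{-1}$, let $b(x)=M\big(1-\kappa\psi(\frac{x-x_0}r)\big)$ in $B_{2r}(x_0)$ and $b=u$ elsewhere. Lemma \ref{lem.far} and \eqref{A1} give, in $B_r(x_0)$,
\[
Lb\ge(c_0-\kappa^{p-1})M^{p-1}r^{-sp}-Cr^{-n-sp}m^{p-1},\qquad c_0=c_0(n,s,p)>0 .
\]
Fix $\kappa$ with $\kappa^{p-1}\le c_0/2$. Then fix $\theta$ so small that $N(2R\theta)^{sp}\le c_0/4$ and $(1-\kappa\psi(0))(1-2\theta)^{-n/(p-1)}<1$. Since $f(u)\le m^{p-1}+NM^{p-1}$,
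\[
Lb-Lu\ge\tfrac{c_0}4M^{p-1}r^{-sp}-Cr^{-n-sp}m^{p-1}\quad\text{in }B_r(x_0)\cap\R^n_+ .
\]
We have $b\ge u$ outside this set, but $b(x_0)<u(x_0)$. By Proposition \ref{prop.comp} the right hand side must be negative. Hence $d(x_0)^nu(x_0)^{p-1}\le Cm^{p-1}$, which proves the claim.

\step{2} Let $\Psi=\psi_{\{1<|x+e_n|<4\}}$ and $b=Am\Psi+u\chi_{B_2^c}$. The function $\Psi$ has a positive minimum on $\{1\le|x|\le2,\ x_n\ge0\}$. By Step 1, $b\ge u$ outside $B_1\cap\R^n_+$ if $A$ is large. Lemma \ref{lem.far} and \eqref{A2} give
\[
Lb\ge\tfrac12(Am)^{p-1}-Cm^{p-1}\ge f(u)\quad\text{in }B_1\cap\R^n_+,
\]
again for $A$ large. Thus $u\le b$, and Theorem \ref{thm.tor} gives $u(0,t)\le Cmt^s$ for $0\le t<1$. With Step 1, this is \eqref{eq.up}.

\step{3} In a ball of fixed small radius around $x$, the functions $u/m$ and $L(u/m)$ are bounded by a constant, and so is the tail of $u/m$. Theorem \ref{thm.hol} gives \eqref{eq.hol} for $y$ close to $x$ and any exponent $\beta<\min\{1,\frac{sp}{p-1}\}$, in particular for $\beta=s$. For the other points $y$ we use \eqref{eq.up}.

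If $sp\le p-2$, then $p>2$ and $|\delta(f(u))|\le Cm^{p-2}|\delta u|$ in that ball. So a $C^\beta$ bound for $u/m$ gives one for $L(u/m)$. As $\frac{sp-1}{p-2}<\frac{sp}{p-1}<1$, we may start from $\beta$ close to $\frac{sp}{p-1}$ and apply Lemma \ref{lem.imp} repeatedly. The iterates of $\beta\mapsto\frac{\beta+sp}{p-1}$ increase to $\frac{sp}{p-2}$, so finitely many steps suffice.
\end{proof}

\section{Comparison with reflections}\label{sec.refl}

For $\lambda>0$ we set $H=H_\lambda=\{x_n<\lambda\}$ and
\[
x^*=(x',2\lambda-x_n),\qquad v(x)=u(x^*),\qquad w=w_\lambda=u-v,\qquad K^*=K(x,y^*).
\]
The kernel $K^*$ is symmetric and $K^*\le K$ on $H\times H$. For $x,y\in H$ let $D=J(\delta u)-J(\delta v)$, which has the sign of $w(x)-w(y)$, and
\begin{align*}
E={}&\big[J(u(x)-u(y))-J(v(x)-u(y))\big]\\
&+\big[J(u(x)-v(y))-J(v(x)-v(y))\big].
\end{align*}
If $x\in H$ and $w(x)>0$, then $x_n>0$ and we define
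\begin{equation}\label{eq.Xi}
\Xi(x):=2\int_{\{y_n<0\}}D\,(K-K^*)\,dy+2\int_HE\,K^*\,dy-f(u(x))+f(v(x)).
\end{equation}
Both integrands are nonnegative, and so is each bracket in $E$. The first integral is the source produced by the lower half-space.

\begin{lem}\label{lem.max}
Suppose that for each $k>0$ there is $c_k>0$ such that $\Xi\ge c_k$ in $H\cap\{w>k\}$. Then $w\le0$ in $H$.
\end{lem}

\begin{proof}
Let $\varphi$ be a test function in $\{0<x_n<\lambda\}$. Reflecting the integrals over $H^c$,
\begin{align*}
\langle Lu-Lv,\varphi\rangle&=\iint_{H\times H}D\,\delta\varphi\,K+2\iint_{H\times H}(E-D)\varphi(x)K^*\\
&=\iint_{H\times H}D\,\delta\varphi\,(K-K^*)+2\iint_{H\times H}E\,\varphi(x)K^* ,
\end{align*}
where the second equality holds because $D$ is antisymmetric. We take
\[
\varphi=(\eta-\tau)_+(w-k)_+\chi_H,\qquad \eta(x)=e^{-\ve|x|},\quad\ve,\tau>0 .
\]
The first integral in the last line is twice the integral over $\{\varphi(x)>\varphi(y)\}$. There, we keep the pairs with $y_n<0$, for which $\varphi(y)=0$, and discard the other pairs with $D\ge0$.

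For the remaining pairs we have $k<w(x)<w(y)$, and hence
\[
\delta\varphi\le(w(x)-k)(\eta(x)-\eta(y))_+\le(w(x)-k)\,\eta(x)\min\{1,\ve|x-y|\}.
\]
By \eqref{eq.up}, both $x_n$ and $y_n$ are bounded below by a positive number depending on $k$. So \eqref{eq.hol} and the boundedness of $u$ on strips give $|D|\le C_k|x-y|^{s(p-1)}$. Since $\int\min\{1,\ve|z|\}|z|^{-n-s}dz=C\ve^s$, the equations for $u$ and $v$ yield
\[
c_k\int_H(\eta-\tau)_+(w-k)_+\,dx\le\int\Xi\,\varphi\,dx\le C_k\,\ve^s\int_H\eta\,(w-k)_+\,dx<\infty .
\]
Let $\tau\to0$ and take $\ve$ small. We get $w\le k$ in $H$, for every $k>0$.
\end{proof}

The lemma applies in thin strips for all $s$ and $p$.

\begin{prop}\label{prop.start}
There is $\lambda_*>0$ such that $w_\lambda\le0$ in $H_\lambda$ for all $\lambda\le\lambda_*$. In particular, $u$ is nondecreasing in $x_n$ for $x_n\le\lambda_*$.
\end{prop}

\begin{proof}
Let $\lambda\le1$, $x\in H$ and $w(x)>k$. For $y_n<0$ we have $E\ge u(x)^{p-1}-v(x)^{p-1}$, and $\int_{\{y_n<0\}}K^*dy\ge c\lambda^{-sp}$. By \eqref{eq.f},
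\[
\Xi(x)\ge(c\lambda^{-sp}-N)\big(u(x)^{p-1}-v(x)^{p-1}\big),
\]
with $c$ and $N$ independent of $\lambda$. The last factor is bounded below in terms of $k$, so Lemma \ref{lem.max} applies for small $\lambda$. To compare two heights $t_1<t_2$, take $\lambda=\frac{t_1+t_2}2$.
\end{proof}

\begin{prop}\label{prop.planes}
If $sp>p-2$, then $u$ is nondecreasing in $x_n$.
\end{prop}

\begin{proof}
Let $\lambda_0\ge\lambda_*$ be the supremum of the numbers $\lambda'$ such that $w_\lambda\le0$ in $H_\lambda$ for all $\lambda\le\lambda'$, and suppose that $\lambda_0<\infty$. Let $\lambda_0\le\lambda\le\lambda_0+1$; the constants below do not depend on $\lambda$. Take $x\in H$ with $w(x)>0$ and put
\[
m=m(x'),\qquad d=\lambda-x_n,\qquad\omega=w(x)/m .
\]
By continuity, $w_{\lambda_0}\le0$ in $H_{\lambda_0}$. So if $x_n\le\lambda_0$, then $w(x)\le u(x',2\lambda_0-x_n)-u(x^*)$. If $x_n>\lambda_0$, then $|x-x^*|\le2(\lambda-\lambda_0)$. In both cases \eqref{eq.hol} gives
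\begin{equation}\label{eq.small}
\omega\le C(\lambda-\lambda_0)^s .
\end{equation}

We estimate the terms of \eqref{eq.Xi} by means of \eqref{eq.low}, \eqref{eq.up} and \eqref{A3}. Since $cm\le v(x)<u(x)\le Cm$, we have $f(u(x))-f(v(x))\le Cm^{p-1}\omega$.

If $y\in B_{1/2}((x',-1))$, then $cm\le v(y)\le Cm$, and so
\[
D=J(u(x))-J(v(x)-v(y))\ge cm^{p-1}.
\]
Moreover $|x-y^*|^2-|x-y|^2=4d(\lambda-y_n)\ge2d$, whence $K-K^*\ge cd$.

If $y\in B_d(x)\subset H$, then $K^*\ge(3d)^{-n-sp}$, and the first bracket in $E$ is at least $cm^{p-1}\omega^r$, where $r=\max\{1,p-1\}$. Altogether,
\[
\Xi(x)\ge m^{p-1}\big(cd+c\,\omega^rd^{-sp}-C\omega\big)\ge m^{p-1}\big(c\,\omega^{\frac r{1+sp}}-C\omega\big).
\]
The assumption $sp>p-2$ says that $r<1+sp$. By \eqref{eq.small}, $\Xi(x)\ge m^{p-1}\omega$ if $\lambda-\lambda_0$ is small enough. When $w(x)>k$, both $m$ and $\omega$ are at least $ck$. Lemma \ref{lem.max} then gives $w_\lambda\le0$ in $H_\lambda$ for all such $\lambda$, contrary to the definition of $\lambda_0$.
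\end{proof}

\section{The strongly degenerate case}\label{sec.deg}

In this section we assume \eqref{eq.range} and $sp\le p-2$, so that $p>2$. Condition \eqref{eq.range} is then equivalent to $s+\frac1p<\frac{sp}{p-2}$. We fix $\alpha$ strictly between these two numbers and set $\beta=\alpha(p-1)-sp$. Thus
\begin{equation}\label{eq.ab}
0<1-\alpha<\beta<\alpha<1,
\end{equation}
and \eqref{eq.hol} holds with this $\alpha$. Since $\beta>0$, the integral defining $Lu$ converges absolutely and is continuous in $\R^n_+$. By Fubini's theorem, the equation holds at every point of $\R^n_+$.

A \emph{segment} is a quadruple $I=(x',\mu,a,b)$, where $x'\in\R^{n-1}$, $\mu>0$, and $(a,b)$ is a connected component of $\{t\colon u(x',t)>\mu\}$. Its length $\ell_I=b-a$ and its midpoint $z_I=\frac{a+b}2$ may be infinite. We denote by $dI$ integration in $dx'\,d\mu$ of the sum over the components. This is a $\sigma$-finite measure for which $a$ and $b$ are measurable, as one sees by labeling each component with the first rational number it contains in a fixed enumeration.

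Fix $R\ge2$ and let $\cS$ be the set of segments with $z_I<R$. We will show that $\cS$ is a null set. If $I\in\cS$, then $b<2R$, and $b>\lambda_*$ by Proposition \ref{prop.start}. Since $u(x',a)=u(x',b)=\mu$, estimates \eqref{eq.low} and \eqref{eq.up} give
\begin{equation}\label{eq.S}
c\,m(x')\le\mu\le C\,m(x'),\qquad c\le a<b<2R .
\end{equation}
In particular, \eqref{eq.hol} can be used at all points of $\{x'\}\times[a,b]$.

Let $I\in\cS$ and let $I'=(y',\nu,a',b')$ be any segment with $h:=|x'-y'|>0$. Set
\[
k(t)=(h^2+t^2)^{-\frac{n+sp}2},\qquad P(t)=\int_a^bk(t-\tau)\,d\tau .
\]
The function $P$ depends only on $|t-z_I|$, is decreasing in this quantity, and tends to $P(\infty)=0$. We define the interaction
\begin{align*}
\Phi(I,I')&:=J'(\mu-\nu)\big(P(a')-P(b')\big)\\
&\phantom{:}=-J'(\mu-\nu)\int_a^b\!\!\int_{a'}^{b'}k'(t-\tau)\,dt\,d\tau .
\end{align*}
The two expressions show, respectively, that
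\begin{equation}\label{eq.sign}
\Phi(I,I')\ge0\ \text{ if }I'\notin\cS,\qquad\Phi(I,I')=-\Phi(I',I)\ \text{ if }I'\in\cS .
\end{equation}
We first bound the interactions within $\cS$.

\begin{lem}\label{lem.size}
For $I\in\cS$ let $\Gamma(I,y')=\int_0^\infty\sum|\Phi(I,I')|\,d\nu$, where the sum runs over the $I'\in\cS$ with the given $y'$ and $\nu$. Then
\begin{gather}
\Gamma(I,y')\le C\min\{\ell_I,h\}\,h^{\beta-n},\label{eq.G1}\\
\int_{\R^{n-1}}h\,\Gamma(I,y')\,dy'\le C\,m(x')^{p-1}\ell_I .\label{eq.G2}
\end{gather}
In particular, $\int_\cS|\Phi(I,I')|\,dI'\le C$.
\end{lem}

\begin{proof}
Write $m=m(x')$ and $\ell=\ell_I$. We claim that
\begin{align*}
\Gamma(I,y')&\le C\ell\,h^{-n-sp-1}\int_0^{2R}\big(m^{p-1}+u(y',t)^{p-1}\big)\,dt&&\text{if }h>1,\\
\Gamma(I,y')&\le Cm^{p-1}\min\{1,\ell/h\}\,h^{\beta+1-n}&&\text{if }h\le1.
\end{align*}
The lemma follows from these bounds, from $0<\beta<1$, and from the definition and the boundedness of $m$. The first bound holds because $|P'|\le C\ell h^{-n-sp-1}$ and $\int_0^uJ'(\mu-\nu)\,d\nu\le C(\mu^{p-1}+u^{p-1})$. From now on let $h\le1$.

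The levels $\nu>\mu$ contribute at most $\int_0^{2R}(u(y',t)-\mu)_+^{p-1}|P'(t)|\,dt$. Let $\varrho=\varrho(t)\ge h$ be the distance from $(y',t)$ to the nearer of $(x',a)$ and $(x',b)$. Then $u(y',t)-\mu\le Cm\varrho^\alpha$ and
\[
|P'(t)|=|k(t-a)-k(t-b)|\le C\min\{1,\ell/h\}\,\varrho^{-n-sp}.
\]
Since $\beta-n<-1$, we have $\int\varrho^{\beta-n}dt\le Ch^{\beta+1-n}$, as required.

Now let $\nu<\mu$. At the endpoints of $I'$ we have $u=\nu$, while $u\ge\mu$ on $\{x'\}\times[a,b]$. By \eqref{eq.hol}, these endpoints lie at distance at least
\[
\varrho_\nu=\max\Big\{h,\Big(\frac{\mu-\nu}{Cm}\Big)^{1/\alpha}\Big\}
\]
from that set. Hence $P(a')$ and $P(b')$ are at most $M_\nu:=C\min\{1,\ell/h\}\varrho_\nu^{1-n-sp}$. The intervals $(a',b')$ are disjoint and $\min\{P,M_\nu\}$ has total variation at most $2M_\nu$, so $\sum|P(a')-P(b')|\le2M_\nu$. With the substitution $\mu-\nu=Cm\tau^\alpha$, these levels contribute at most
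\[
Cm^{p-1}\min\{1,\ell/h\}\int_0^\infty\tau^{\alpha(p-1)-1}\max\{h,\tau\}^{1-n-sp}\,d\tau ,
\]
and the last integral equals $Ch^{\beta+1-n}$.
\end{proof}

The equation forces these interactions to balance a positive source.

\begin{lem}\label{lem.bal}
For every $I\in\cS$ we have $\displaystyle\int_\cS\Phi(I,I')\,dI'\le-c\,m(x')^{p-1}\ell_I$.
\end{lem}

\begin{proof}
Since $Lu(x',a)=f(\mu)=Lu(x',b)$ and $\int_\R P'\,dt=0$,
\[
0=\int_{\R^{n-1}}\int_\R\big(J(\mu-u(y',t))-J(\mu)\big)P'(t)\,dt\,dy' .
\]
The inner integral converges absolutely for a.e.\ $y'$. In it we write $J(\mu)-J(\mu-u)=\int_0^uJ'(\mu-\nu)\,d\nu$ and integrate first in $t$. The segments in $\cS$ give an absolutely convergent integral by Lemma \ref{lem.size}, and the others give nonnegative terms by \eqref{eq.sign}. Therefore
\[
\int_\cS\Phi(I,I')\,dI'=-\int_{\cS^c}\Phi(I,I')\,dI' ,
\]
and it is enough to bound a part of the last integral from below.

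Let $1\le h\le2$ and $0<\nu<c_1m(x')$. By \eqref{eq.low} and \eqref{eq.S} we can fix $c_1>0$ such that $\nu\le\mu/2$ and $u(y',\cdot)>\nu$ on $[R,2R+1]$. The segment $I'$ containing this interval has $0<a'<R$ and $b'>2R+1$. So $I'\notin\cS$, $|a'-z_I|\le R$ and $b'-z_I\ge R+1$. As $\ell_I/2<R$,
\[
P(a')-P(b')\ge\int_{-\ell_I/2}^{\ell_I/2}\big(k(R+\tau)-k(R+1+\tau)\big)\,d\tau\ge c\,\ell_I .
\]
Also $J'(\mu-\nu)\ge c\,m(x')^{p-2}$. It remains to integrate in $\nu$ and $y'$.
\end{proof}

If we could integrate over all $I\in\cS$, the left hand side would vanish by antisymmetry. We need a cutoff in $x'$ and another one in the length, since $u$ need not have bounded variation on vertical lines.

\begin{prop}\label{prop.seg}
If \eqref{eq.range} holds and $sp\le p-2$, then $u$ is nondecreasing in $x_n$.
\end{prop}

\begin{proof}
For $0<\rho<1$ let $\cS_\rho=\{I\in\cS\colon\ell_I>\rho\}$.

\step{1} For each fixed $x'$, summing over the segments with the given $x'$ and $\mu$,
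\begin{equation}\label{eq.count}
\int_0^\infty\sum_{I\in\cS_\rho}1\,d\mu\le C\rho^{\alpha-1},\qquad
\int_0^\infty\sum_{I\in\cS\setminus\cS_\rho}\ell_I\,d\mu\le C\rho^\alpha .
\end{equation}
Indeed, cover $[0,2R]$ by $C/\rho$ intervals of length $\rho$. For a given $\mu$, each of them contains at most one left endpoint of a segment of $\cS_\rho$. By \eqref{eq.hol}, the levels for which it does contain one differ by at most $C\rho^\alpha$. This gives the first bound. If $t$ lies in a segment of $\cS\setminus\cS_\rho$ of level $\mu$, then $u(x',t)-C\rho^\alpha\le\mu<u(x',t)$. Integrating in $\mu$ and then in $t\in[0,2R]$ gives the second bound.

\step{2} Let $\eta(x')=e^{-\ve|x'|}$ and $V_\rho=\int_{\cS_\rho}\eta(x')\,m(x')^{p-1}\ell_I\,dI$. By \eqref{eq.count} and Lemma \ref{lem.size}, $V_\rho$ is finite and $\eta(x')\Phi$ is integrable on $\cS_\rho\times\cS$. Lemma \ref{lem.bal} gives
\[
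cV_\rho\le-\int_{\cS_\rho}\int_{\cS_\rho}\eta(x')\Phi\,dI'dI+\int_{\cS_\rho}\int_{\cS\setminus\cS_\rho}\eta(x')|\Phi|\,dI'dI=:(i)+(ii).
\]
By antisymmetry, $\min\{\eta(x'),\eta(y')\}\Phi$ has integral zero over $\cS_\rho\times\cS_\rho$. Moreover $(\eta(x')-\eta(y'))_+\le\ve h\,\eta(x')$. Hence \eqref{eq.G2} gives $(i)\le C\ve V_\rho$. We fix $\ve$, independent of $\rho$, so that this term is absorbed by the left hand side.

\step{3} In $(ii)$, the pairs with $h\le\rho$ contribute, by \eqref{eq.G1} and \eqref{eq.count}, at most
\[
C\int_{\cS_\rho}\eta(x')\int_{\{h\le\rho\}}h^{\beta+1-n}\,dy'\,dI\le C\|\eta\|_{L^1}\,\rho^{\alpha-1}\rho^\beta .
\]
For the pairs with $h>\rho$ we apply \eqref{eq.G1} with the roles of $I$ and $I'$ exchanged. By the second bound in \eqref{eq.count}, they contribute at most
\[
C\int_{\cS\setminus\cS_\rho}\ell_{I'}\int_{\{h>\rho\}}\eta(x')\,h^{\beta-n}\,dx'\,dI'\le C\|\eta\|_{L^1}\,\rho^\alpha\rho^{\beta-1}.
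\]
Thus $V_\rho\le C\rho^{\alpha+\beta-1}$, which tends to zero with $\rho$ by \eqref{eq.ab}. By monotone convergence, $\cS$ is a null set.

\step{4} Suppose that $u(x',t_1)>u(x',t_2)$ for some $x'$ and $t_1<t_2<R$. The set of pairs $(y',\nu)$ with $u(y',t_1)>\nu>u(y',t_2)$ is open and nonempty. Each of them gives a segment that contains $t_1$ and not $t_2$, and so belongs to $\cS$. This contradicts Step 3. Since $R$ is arbitrary, the proof is complete.
\end{proof}

\section{Integral estimates for monotone solutions}\label{sec.int}

In this section $s\in(0,1)$ and $p>1$ are arbitrary, $f(t)=t^q$ with $q>p-1$, and $F(t)=t^{q+1}/(q+1)$. We consider a nonnegative weak solution $u\not\equiv0$ of \eqref{eq.main} which is nondecreasing in $x_n$. It is positive in $\R^n_+$ by Lemma \ref{lem.wh}. Put
\[
\cB(a,z)=\tfrac1p|a-z|^p-\tfrac1p|a|^p+J(a)z\ge0 .
\]
The next lemma says that lowering $u$ does not lower its energy.

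\begin{lem}\label{lem.min}
For every test function $\zeta$ in $\R^n_+$ with $0\le\zeta\le u/2$,
\[
\int\big(F(u-\zeta)-F(u)+f(u)\zeta\big)\,dx\le\iint\cB(\delta u,\delta\zeta)\,K .
\]
\end{lem}

\begin{proof}
When $u-v$ is a test function, set
\[
\mathcal E(v)=\frac1p\iint\big(|\delta v|^p-|\delta u|^p\big)K-\int\big(F(v)-F(u)\big)\,dx .
\]
In view of the equation, we must show that $\mathcal E(v)\ge0$ for $v=u-\zeta$. Let $Z$ be the support of $\zeta$, and for $t>0$ let $u_t=u(\cdot-te_n)\le u$ and $v_t=\max\{v,u_t\}$. Then $v_t=u$ outside $Z$, and $v_t=v$ for large $t$. Since $v$ is bounded away from zero on $Z$, the function $(u_t-v)_+$ is a test function in $\{x_n>t\}$.

Fix $t_0>0$, let $t_0\le t<t'$, and put $\varphi=v_t-v_{t'}=(u_t-v_{t'})_+$. We have $v_t\ge u_t$, with equality where $\varphi>0$. So the integrand in formula \eqref{eq.diff} for $\langle Lv_t-Lu_t,\varphi\rangle$ is nonpositive. We keep only the points $y$ of a fixed closed ball in $\{0<y_n<t_0\}\setminus Z$, where $u_t=0$ and $v_t=u>0$. This gives
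\[
\langle Lv_t,\varphi\rangle\le\int\big(f(u_t)-c\big)\varphi\,dx ,
\]
with $c>0$ independent of $t$ and $t'$. By the convexity of $|\cdot|^p$ and of $F$,
\[
\mathcal E(v_t)-\mathcal E(v_{t'})\le\int\big(f(u_t)-f(u_t-\varphi)-c\big)\varphi\,dx .
\]
As $0\le\varphi\le(u_t-u_{t'})\chi_Z$, the right hand side is nonpositive once $t'-t$ is smaller than a number independent of $t$. After finitely many steps we get $\mathcal E(v_{t_0})\le\mathcal E(v)$.

Finally, convexity and the equation give
\[
\mathcal E(v_{t_0})\ge\int\big(f(u)(v_{t_0}-u)-F(v_{t_0})+F(u)\big)\,dx .
\]
This tends to zero as $t_0\to0$, because $v_{t_0}\to u$ uniformly.
\end{proof}

Let $\gamma_*>1$ be the larger root of $(p-1)(\gamma+1)^2=4q\gamma$, that is,
\begin{equation}\label{eq.gamma}
\gamma_*=\frac{2q-p+1+2\sqrt{q(q-p+1)}}{p-1}.
\end{equation}

\begin{prop}\label{prop.int}
If $1\le\gamma<\gamma_*$, then $\displaystyle\int_{B_1(10e_n)}u^{q+\gamma}\,dx\le C(n,s,p,q,\gamma)$.
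\end{prop}

\begin{proof}
In this proof all balls are centered at $10e_n$, and no constant depends on $u$.

\step{1} Let $T=T(u;0)$ and $\iota=\inf_{B_1}u$. Lemma \ref{lem.wh} with $N=N_0=0$ gives $\iota^{p-1}\ge cT$. On the other hand $u\ge\iota^{q/(p-1)}\psi_{B_1}$ by comparison, so $T\ge c\,\iota^q$. Since $q>p-1$, it follows that $T\le C$.

\step{2} There is a nonnegative $\phi\in C_c^\infty((0,\infty))$ with $\|\phi'\|_\infty=1$ such that
\begin{equation}\label{eq.hardy}
(p-1)c_1<q\gamma c_0,\qquad c_0=\int_0^\infty\frac{\phi(\tau)^2}{\tau^{\gamma+2}}\,d\tau,\quad c_1=\int_0^\infty\frac{\phi'(\tau)^2}{\tau^{\gamma}}\,d\tau .
\end{equation}
Indeed, take a multiple of $\tau^{(\gamma+1)/2}\chi(\ve\log\tau)$, with $\chi$ a fixed bump function. As $\ve\to0$, the quotient $c_1/c_0$ tends to $(\gamma+1)^2/4<q\gamma/(p-1)$. For $k>0$ let $\phi_k(t)=k\phi(t/k)$. For $t>0$ and $j\ge1$,
\[
\int_0^\infty\phi_k'(t)^2k^{\gamma-2}dk=c_1t^{\gamma-1},\qquad\int_0^\infty\phi_k(t)^jk^{\gamma-2}dk=C_jt^{j-1+\gamma},
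\]
with $C_2=c_0$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\big(\delta(\phi_k(u))\big)^2k^{\gamma-2}dk\le\frac{c_1}\gamma\,\delta u\,\delta(u^\gamma).
\]

\step{3} Let $1\le r<r'\le2$. Take $0\le\xi\le1$ supported in $\overline B_{(r+r')/2}$, with $\xi=1$ in $B_r$ and $|\nabla\xi|\le2/(r'-r)$. With $\Pi=\{u(x)\ge u(y)\}$, set
\begin{gather*}
X=\int\xi^2u^{q+\gamma}dx,\qquad Y=2\iint_\Pi\xi(x)^2J(\delta u)\,\delta(u^\gamma)K,\\
\mathcal R=\iint_\Pi\Big(|\delta u|^{p-1}|\delta\xi|\,u(y)^\gamma+|\delta\xi|^pu(y)^{p-1+\gamma}\Big)K .
\end{gather*}
All three are finite. We test the equation with $\xi^2u^\gamma$ and write $\delta(\xi^2u^\gamma)=\xi(x)^2\delta(u^\gamma)+u(y)^\gamma\delta(\xi^2)$. This gives $Y\le X+C\mathcal R$.

Next we apply Lemma \ref{lem.min} to $\zeta=\kappa\xi\phi_k(u)$, where $0<\kappa\le\frac12$. Since $\zeta\le\kappa u$, Taylor's formula bounds the integrand on the left from below by $\frac q2(1-C\kappa)u^{q-1}\zeta^2$. On the right we bound the integral by twice the integral over $\Pi$, and use \eqref{A4} with
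\[
\delta\zeta=\kappa\xi(x)\,\delta(\phi_k(u))+\kappa\phi_k(u(y))\,\delta\xi ,
\]
where the first summand is at most $\kappa|\delta u|$ in absolute value. We multiply by $2\kappa^{-2}k^{\gamma-2}$ and integrate in $k$. By Step 2,
\[
q\,c_0(1-C\kappa)X\le(p-1)\frac{c_1}\gamma(1+C\kappa)Y+C_\kappa\mathcal R .
\]
Thanks to \eqref{eq.hardy}, we can fix $\kappa$ so that the two inequalities imply $X+Y\le C\mathcal R$.

\step{4} Let $Q(r)=\int_{B_r}u^{q+\gamma}dx+\iint_{B_r\times B_r}J(\delta u)\delta(u^\gamma)K$, so that $Q(r)\le X+Y$. On $\Pi$ we have $u(y)^{\gamma-1}\delta u\le\delta(u^\gamma)$, and Young's inequality gives
\[
|\delta u|^{p-1}|\delta\xi|\,u(y)^\gamma\le\ve J(\delta u)\delta(u^\gamma)+C_\ve|\delta\xi|^pu(y)^{p-1+\gamma}.
\]
We use this in $B_{r'}\times B_{r'}$. Any other pair that contributes to $\mathcal R$ consists of a point $z\in\operatorname{supp}\xi$ and a point $z'\notin B_{r'}$. For such a pair the integrand is at most $Cu(z)^\gamma(u(z)^{p-1}+u(z')^{p-1})K$. By Step 1,
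\[
\mathcal R\le\ve Q(r')+\frac{C_\ve}{(r'-r)^{n+p}}\int_{B_{r'}}\big(u^{p-1+\gamma}+u^\gamma\big)\,dx .
\]
Since $p-1<q$, another use of Young's inequality gives, for some $M>0$,
\[
Q(r)\le\tfrac12Q(r')+C(r'-r)^{-M}\qquad\text{for }1\le r<r'\le2 .
\]
We iterate this along $r_j=2-\theta^j$, where $\theta\in(0,1)$ and $2\theta^M>1$. As $Q(2)<\infty$, we obtain $Q(1)\le C$.
\end{proof}

\section{Proof of Theorems \ref{thm.mono} and \ref{thm.liou}}\label{sec.proof}

It only remains to assemble the previous results.

\begin{proof}[Proof of Theorem \ref{thm.mono}]
The solution is nondecreasing in $x_n$, by Proposition \ref{prop.planes} if $sp>p-2$ and by Proposition \ref{prop.seg} otherwise. For $t>0$, the functions $U=u(\cdot+te_n)\ge u$ solve the same equation in $\R^n_+$, and they are locally $C^s$ there by \eqref{eq.hol}. Moreover $U>0=u$ in $\{-t<x_n<0\}$ by \eqref{eq.low}. Proposition \ref{prop.strong} gives $U>u$ in $\R^n_+$.
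\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.liou}]
Let $\sigma=\frac{sp}{q-p+1}$. By \eqref{eq.gamma}, the right hand side of \eqref{eq.q} equals $\sigma(q+\gamma_*)$. So there is $\gamma\in[1,\gamma_*)$ with $n-1<\sigma(q+\gamma)$.

Suppose that $u\not\equiv0$. By Theorem \ref{thm.mono}, $u$ is increasing in $x_n$, and hence $u\ge c>0$ in $\{|x'|\le1,\ x_n\ge1\}$. The functions $R^\sigma u(R\,\cdot)$ are also monotone solutions of \eqref{eq.main}. Applying Proposition \ref{prop.int} to them, we get for $R\ge2$
\[
cR\le\int_{B_R(10Re_n)}u^{q+\gamma}\,dx\le CR^{\,n-\sigma(q+\gamma)} ,
\]
which is false for large $R$.

The first particular case reads $n-1\le\sigma(q+1)$, and it implies \eqref{eq.q} because $\gamma_*>1$. The second one does too, because the parenthesis in \eqref{eq.q} exceeds $p+3$.
\end{proof}

\appendix

\section{Some inequalities for powers}

The constants in the next lemma depend only on $p$, and $C_\ve$ also on $\ve$.

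\begin{lem}
The following inequalities hold:
\begin{gather}
J(a-b)\ge(a/2)^{p-1}-2b^{p-1}\qquad\text{for }a,b\ge0,\label{A1}\\
|J(a+b)-J(a)|\le\ve|a|^{p-1}+C_\ve|b|^{p-1}\qquad\text{for }a,b\in\R,\ \ve>0.\label{A2}
\end{gather}
If $M>0$ and $-M\le b\le a\le M$, then
\begin{equation}\label{A3}
c\Big(\frac{a-b}M\Big)^{\max\{1,p-1\}}\le\frac{J(a)-J(b)}{M^{p-1}}\le C\Big(\frac{a-b}M\Big)^{\min\{1,p-1\}}.
\end{equation}
If $|z|\le\kappa|a|$ with $0<\kappa\le\frac12$, and $z'\in\R$, then
\begin{equation}\label{A4}
\cB(a,z+z')\le\tfrac{p-1}2(1+C\kappa)|a|^{p-2}z^2+C\big(|a|^{p-1}|z'|+|z'|^p\big),
\end{equation}
where the first term is read as zero if $a=0$.
\end{lem}

\begin{proof}
Inequality \eqref{A1} is clear if $b\le a/2$. Otherwise $J(a-b)\ge-b^{p-1}$ and $(a/2)^{p-1}\le b^{p-1}$. For \eqref{A2}, use homogeneity and the continuity of $J$ at $1$ when $|b|/|a|$ is small, and the triangle inequality otherwise. Integrating $J'(t)=(p-1)|t|^{p-2}$ over $[b,a]$ gives \eqref{A3}. For $z'=0$, \eqref{A4} is Taylor's formula, and the general case follows from $\partial_z\cB(a,z)=J(a)-J(a-z)$.
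\end{proof}

\section{Comparison and regularity for $\pl$}

We start with the usual weak comparison principle.

\begin{prop}\label{prop.comp}
Let $\Omega$ be bounded and $N\ge0$, and let $u,v\in\W(\Omega)\cap C(\overline\Omega)$. If $Lu+NJ(u)\le Lv+NJ(v)$ in $\Omega$ and $u\le v$ in $\Omega^c$, then $u\le v$.
\end{prop}

\begin{proof}
For $\ve>0$, $\varphi=(u-v-\ve)_+$ is a test function and $\langle Lu-Lv,\varphi\rangle\le0$. The integrand in \eqref{eq.diff} is positive, so $\varphi$ is constant, and hence zero.
\end{proof}

The strong version below holds for all $s$ and $p$. For earlier strong comparison principles see \cite{Ja,YZ} and the references there.

\begin{prop}\label{prop.strong}
Let $f$ be continuous and let $U,V\in\W(\Omega)\cap C(\R^n)\cap C^s_{\rm loc}(\Omega)$ solve $LU=f(U)$ and $LV=f(V)$ in $\Omega$. If $U\ge V$ in $\R^n$ and $U\not\equiv V$, then $U>V$ in $\Omega$.
\end{prop}

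\begin{proof}
Let $w=U-V$ and suppose that $w(x_0)=0$ for some $x_0\in\Omega$. Choose a closed ball $B'$ on which $w>0$, and $r<1$ such that $\overline B_{2r}(x_0)\subset\Omega\setminus B'$. Let $\xi(x)=(1-|x-x_0|/r)_+$ and $\varphi=(\ve\xi-w)_+$. Put $\theta=\min\{1,p-1\}$ and fix $j>n/(s\theta)$. By \eqref{eq.diff},
\[
\int(f(V)-f(U))\varphi^j\,dx=2\iint_{\{\varphi(x)>\varphi(y)\}}\big(J(\delta V)-J(\delta U)\big)\,\delta(\varphi^j)\,K .
\]
Since $w<\ve$ where $\varphi>0$, the left hand side is $o(1)\int\varphi^j$ as $\ve\to0$. For the same reason, when $\ve$ is small the pairs with $y\in B'$ contribute at least $c\int\varphi^j$ to the right hand side.

The integrand is negative only if $\delta w>0$. As $\delta\varphi+\delta w\le\ve\,\delta\xi$, both $\delta\varphi$ and $\delta w$ are then at most $C\ve\min\{1,|x-y|\}$. By \eqref{A3}, in this case
\[
|J(\delta V)-J(\delta U)|\le C\ve^\theta\begin{cases}|x-y|^{s(p-1)}&\text{if }y\in B_{2r}(x_0),\\1+|V(y)|^{p-1}&\text{otherwise.}\end{cases}
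\]
Also $\delta(\varphi^j)\le j\varphi(x)^{j-1}\delta\varphi$. Hence $\int\varphi^j\le C\ve^{1+\theta}\int\varphi^{j-1}$ for small $\ve$, and H\"older's inequality gives $\|\varphi\|_{L^j}\le C\ve^{1+\theta}$. But $\varphi\ge\ve/2$ in a ball of radius $c\ve^{1/s}$ around $x_0$, so $\|\varphi\|_{L^j}\ge c\,\ve^{1+n/(sj)}$. This is a contradiction for small $\ve$.
\end{proof}

The last lemma raises the H\"older exponent beyond that of Theorem \ref{thm.hol}. For viscosity solutions an estimate of this type is due to Biswas and Sen \cite{BS}. We give a direct proof of the form we need.

\begin{lem}\label{lem.imp}
Let $sp\le p-2$, $\max\{0,\frac{sp-1}{p-2}\}<\beta<\frac{sp}{p-2}$ and $\beta'=\frac{\beta+sp}{p-1}$. If $u\in\W(B_{5r})$ and
\[
\|u\|_{C^\beta(B_{5r})}+\|Lu\|_{C^\beta(B_{5r})}+T(u;0)\le N,
\]
then $[u]_{C^{\beta'}(B_r)}\le C(n,s,p,\beta,r,N)$.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Note that $p>2$ and $\beta<\beta'<1$. Let $K_1=\chi(|x-y|)K$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Let $L_1$ be the operator with kernel $K_1$. The kernel $K-K_1$ and its gradient are bounded by $C(1+|x-y|)^{-n-sp}$. Hence $x\mapsto\int J(\delta u)(K-K_1)\,dy$ is bounded in $C^\beta(B_4)$, and so is $L_1u$.

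Let $\xi(x)=N(|x|-1)_+$. For $0<|h|\le1$ set
\[
u_h=u(\cdot+h),\qquad w_h=u_h-u-|h|^\beta\xi,\qquad\omega(h)=\sup_{B_4}(w_h)_+\le N .
\]
Observe that $w_h\le0$ in $B_4\setminus B_2$. We claim that, for some $C_0$,
\begin{equation}\label{eq.dich}
\omega(h)\le\max\{2^{-\beta'}\omega(2h),\,C_0|h|^{\beta'}\}\qquad\text{if }|h|\le\tfrac14 .
\end{equation}
By induction this gives $\omega(h)\le C|h|^{\beta'}$, which proves the lemma since $\xi=0$ in $B_1$.

Suppose that $M=\omega(h)$ violates \eqref{eq.dich}. Define $\theta>0$ by $2^{\beta'}=2-6\theta$. If $C_0$ is large, then $N|h|^{1+\beta}\le\theta M/4$. As $2^\beta\le2$, for $y\in B_3$ we have
\[
w_h(y)+w_h(y+h)\le w_{2h}(y)+N|h|^{1+\beta}\le2(1-2\theta)M .
\]
Let $x\in B_2$ and $A_x=\{y\in B_{2|h|}(x)\colon w_h(y)\le(1-2\theta)M\}$. For each $y\in B_{|h|}(x)$, one of the points $y$ and $y+h$ lies in $A_x$. Therefore $|A_x|\ge c|h|^n$.

We use \eqref{eq.diff} for $L_1u_h-L_1u$ and the nonzero test function $\varphi=(w_h-(1-\theta)M)_+\chi_{B_2}$. If $\varphi(x)>0$ and $y\in A_x$, then $\varphi(y)=0$ and $\delta u_h-\delta u\ge\theta M/2$, so $J(\delta u_h)-J(\delta u)\ge cM^{p-1}$. For every pair with $\varphi(x)>\varphi(y)$ and $|x-y|<1$ we have $\delta u_h\ge\delta u-N|h|^\beta|x-y|$, so \eqref{A3} gives
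\[
J(\delta u_h)-J(\delta u)\ge-C|h|^\beta|x-y|^{1+\beta(p-2)} .
\]
Since $1+\beta(p-2)>sp$ and $\delta\varphi\le\varphi(x)$, we arrive at
\[
\big(cM^{p-1}|h|^{-sp}-C|h|^\beta\big)\int\varphi\,dx\le\langle L_1u_h-L_1u,\varphi\rangle\le C|h|^\beta\int\varphi\,dx .
\]
Thus $M\le C|h|^{\beta'}$ with $C$ independent of $C_0$. This is a contradiction if $C_0>C$.
\end{proof}

\end{document}
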